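\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{keylemma}{Key lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{problem}{Distance problem}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2.}\ }

\begin{document}

\title{On the sharp distance condition for reconstruction in the inverse conductivity problem with one measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}
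\maketitle

\begin{abstract}
We consider the reconstruction of a polygonal inclusion or cavity $D$ in a plane conductor $\Omega$ from the Cauchy data of one arbitrary non-constant voltage potential. Ikehata's two formulae give the support function of $D$ when $\diam D<\dist(D,\partial\Omega)$, and it has been an open problem whether this restriction can be removed. We prove that for a convex polygon the formulae hold when $\frac{\sqrt3}{2}\diam D<\dist(D,\partial\Omega)$, and that they can fail in the case of equality. The positive result follows from a local condition which involves only the angle and the shorter side at the vertex being detected. A second local condition covers finite unions of non-convex polygons. We also show that, with no restriction on the distance, two different convex polygons with different conductivities can produce the same Cauchy data.

\medskip\noindent AMS: 35R30, 35R05

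\medskip\noindent Key words: Inverse conductivity problem, enclosure method, Cauchy data, support function, reflection principle
\end{abstract}

\section{Introduction}

This paper is concerned with the geometric hypothesis in Ikehata's reconstruction theorem \cite{I2}, a hypothesis which goes back to Friedman--Isakov \cite{FI}. Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain. By a polygon we mean the interior of a simple closed polygonal line, and the angle at a vertex is always different from $\pi$. Let $D$ be a finite union of polygons whose closures are pairwise disjoint and contained in $\Omega$. The conductivity $\gamma$ equals $1$ outside $D$. On each component of $D$ it is a constant $k\ge0$, $k\ne1$, which may depend on the component. Let $u\in H^1(\Omega)$ be a real weak solution of
\begin{equation}\label{eq}
\nabla\cdot\gamma\nabla u=0\quad\text{in }\Omega .
\end{equation}
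A component with $k=0$ is an insulating cavity, and the values of $u$ inside it play no role. We call $u$ non-constant if it is not constant in $\Omega\setminus\overline D$.

Friedman--Isakov proved that a convex polygon with known $k>0$ is determined by the Cauchy data of any non-constant $u$, provided that
\begin{equation}\label{FI}
\diam D<\dist(D,\partial\Omega).
\end{equation}
Under the same restriction Ikehata found explicit formulae for the support function of $D$, first for $k=0$ \cite{I1} and then for unknown $k>0$ \cite{I2}. For cavities that need not be convex see \cite[Theorem 3.3]{I3}.

The results for conducting polygons that dispense with \eqref{FI} put a condition on the measurement instead. Barcel\'o--Fabes--Seo \cite{BFS} and Alessandrini--Isakov \cite{AI} use special boundary data, and Seo \cite{S} uses two suitable currents. Liu--Tsou \cite{LT} impose an admissibility condition on $u$ at the vertices. Recently Harrach \cite{H} has shown that one generic current distinguishes all piecewise polynomial conductivities. These results do not cover an arbitrary non-constant $u$. In the survey \cite{I3}, after Theorem 3.3, the removal of \eqref{FI} is recorded as an open problem. We consider it in the following form.

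\begin{problem}
How far from $\partial\Omega$ must $D$ be in order that Ikehata's formulae hold for every non-constant $u$?
\end{problem}

To state the answer we recall the objects used in \cite{I2}. For a unit vector $\omega$ put $h_D(\omega)=\sup_{x\in D}x\cdot\omega$. The direction $\omega$ is called \emph{regular} if the line $x\cdot\omega=h_D(\omega)$ meets $\partial D$ in exactly one point. This point is a vertex, and we denote it by $x_\omega$. All but finitely many directions are regular, and the values of $h_D$ at these directions determine the convex hull of $D$. The normal derivative of $u$ on $\partial\Omega$ is defined by
$\langle\partial_\nu u,\Psi|_{\partial\Omega}\rangle=\int_\Omega\gamma\nabla u\cdot\nabla\Psi\,dx$ for $\Psi\in H^1(\Omega)$.

\begin{definition}[Indicator function, \cite{I2}]
Let $\omega^\perp$ be the unit vector with $\omega\cdot\omega^\perp=0$ and $\det(\omega\ \omega^\perp)<0$, and let $v=e^{\tau x\cdot(\omega+i\omega^\perp)}$. Set
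\[
I_\omega(\tau,t)=e^{-\tau t}\bigl\{\langle\partial_\nu u,v|_{\partial\Omega}\rangle-\langle\partial_\nu v,u|_{\partial\Omega}\rangle\bigr\},\qquad \tau>0,\ t\in\mathbb R .
\]
\end{definition}

The diameter will be replaced by a quantity attached to a single vertex.

\begin{definition}
Let $x$ be a vertex of a convex polygon, with interior angle $\theta$. Let $\ell(x)$ be the length of the \emph{shorter} of the two sides at $x$. If $\theta/\pi$ is irrational, put $\kappa(x)=0$. If $\theta=m\pi/a$ with coprime positive integers $m$ and $a$, put
\[
\kappa(x)=\sin\Bigl(\min\Bigl\{\theta,\frac{2\pi}a,\frac\pi2\Bigr\}\Bigr).
\]
\end{definition}

\begin{theorem}\label{main}
Let $u$ be non-constant and let $\omega$ be regular. Assume one of the following.
\begin{itemize}
\item[\rm(A)] $D$ is a convex polygon and $\kappa(x_\omega)\,\ell(x_\omega)<\dist(D,\partial\Omega)$.
\item[\rm(B)] $x_\omega$ belongs to a set $Y$ of four consecutive vertices of a component of $D$ (all three vertices, if that component is a triangle) such that $\diam Y<\dist(x_\omega,\partial\Omega)$.
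\end{itemize}
Then
\begin{gather}
\bigl\{t\in\mathbb R\ \big|\ \lim_{\tau\to\infty}I_\omega(\tau,t)=0\bigr\}=[h_D(\omega),\infty),\label{F1}\\
\lim_{\tau\to\infty}\frac{\log|I_\omega(\tau,t)|}{\tau}=h_D(\omega)-t\qquad\text{for all }t\in\mathbb R.\label{F2}
\end{gather}
\end{theorem}

Condition \eqref{FI} implies (B), and for a convex polygon it implies (A). Neither (A) nor (B) gives any bound on $\diam D/\dist(D,\partial\Omega)$. For instance, (B) holds for every regular $\omega$ if all sides are shorter than $\frac13\dist(D,\partial\Omega)$, whatever the number, size and shape of the components. In the convex case we obtain the following.

\begin{corollary}\label{cor}
Let $D$ be a convex polygon whose longest side has length $\ell_{\max}$. If
\begin{equation}\label{new}
\min\Bigl\{\frac{\sqrt3}2\diam D,\ \ell_{\max}\Bigr\}<\dist(D,\partial\Omega),
\end{equation}
then \eqref{F1} and \eqref{F2} hold for every non-constant $u$ and every regular $\omega$.
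\end{corollary}

Indeed, at each vertex $\kappa=\sin\delta$ with $0\le\delta\le\min\{\theta,\pi/2\}$, and clearly $\kappa\ell\le\ell_{\max}$. If $\delta\le\pi/3$, then $\kappa\ell\le\frac{\sqrt3}2\diam D$. If $\delta>\pi/3$, we use $\diam D\ge2\ell\sin(\theta/2)\ge2\ell\sin(\delta/2)$ and get $\kappa\ell\le\cos(\delta/2)\diam D<\frac{\sqrt3}2\diam D$. Thus \eqref{new} implies (A).

The next theorem shows that (A) is exact at every angle $\pi/a$.

\begin{theorem}\label{sharp}
Let $k\ge0$, $k\neq1$, and let $a\ge2$ be an integer. Let $D$ be an isosceles triangle with apex $x_0$, apex angle $\pi/a$ and legs of length $1$, and let $\Omega=\{x\mid\dist(x,D)<\sin(\pi/a)\}$. Thus $\kappa(x_0)\ell(x_0)=\dist(D,\partial\Omega)$. There is a non-constant solution $u\in H^1(\Omega)$ of \eqref{eq} for which both \eqref{F1} and \eqref{F2} are false for every regular $\omega$ with $x_\omega=x_0$.
\end{theorem}

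For $a=3$ the triangle is equilateral and $\dist(D,\partial\Omega)=\frac{\sqrt3}2\diam D$. Hence \eqref{FI} cannot be removed, either for cavities or for inclusions, and for every $k$ the constant $\sqrt3/2$ in \eqref{new} is the best possible. When $k$ is unknown, some restriction is in fact needed for any method of reconstruction.

\begin{theorem}\label{nonuni}
Let $\Omega=\{|x|<3/2\}$ and $D_2=(-1,1)^2$. Let $D_1$ be any polygon with $\overline{D_1}\subset(-\frac12,\frac12)^2$, and let $0<k_1<1$. There are $k_2\in(0,1)$ and non-constant solutions $u_j$ of \eqref{eq} for $(D,k)=(D_j,k_j)$, $j=1,2$, which have the same Cauchy data on $\partial\Omega$.
\end{theorem}

\begin{remark}
We do not claim that (B) is optimal, or that (A) is optimal at rational angles other than $\pi/a$. Theorem \ref{nonuni} does not decide the uniqueness question for known $k$.
\end{remark}

Since $I_\omega(\tau,t)=e^{\tau(h_D(\omega)-t)}I_\omega(\tau,h_D(\omega))$, Theorem \ref{main} follows from this extension of the key lemma of \cite{I2}.

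\begin{keylemma}
Under the assumptions of Theorem \ref{main} there is $\mu>0$ such that $\tau^\mu|I_\omega(\tau,h_D(\omega))|$ has a finite positive limit as $\tau\to\infty$.
\end{keylemma}

The plan of the proof is this. Call a vertex \emph{invisible} if $u$ has a harmonic continuation from the outside of $D$ to a neighbourhood of the vertex, and \emph{visible} otherwise. The conclusion of the key lemma holds exactly when $x_\omega$ is visible (Proposition \ref{asym}). At an invisible vertex the angle is a rational multiple of $\pi$ and the continuation is invariant under a rotation (Lemma \ref{inv}). These two facts come from \cite{I1,I2} and \cite{FI} respectively, and we reprove them in the complex form that we need.

In those papers the rotation is used to continue $u$ over the whole of $D$, which is where the diameter enters. We continue $u$ only as far as the neighbouring vertices, and find that they are invisible too. Each invisible vertex contributes a pencil of lines on which a certain non-zero harmonic function vanishes. The main work, in Section 4, is to show that these lines enclose a polygon in the domain of that function, which contradicts the maximum principle. Arguments based on reflection and nodal lines are familiar from inverse scattering by polyhedral obstacles, see for example \cite{AR}. Theorems \ref{sharp} and \ref{nonuni} are proved in Section 5.

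In Sections 2--4 the solution $u$ is non-constant.

\section{Preliminaries}

\subsection{Notation and complex potentials}

We identify $\mathbb R^2$ with $\mathbb C$. The open disc with centre $x$ and radius $r$ is $B(x,r)$, and $[x,y]$ is a segment. Harmonic functions may be complex valued.

Fix a component of $D$, with conductivity $k$, and put
\[
\lambda=\frac{1-k}{1+k}\ne0 .
\]
In a simply connected neighbourhood of its closure the divergence-free field $\gamma\nabla u$ has a stream function $u^*$, with $\nabla u^*=\gamma(-\partial_2u,\partial_1u)$. In this neighbourhood define
\[
f=u+iu^*\quad\text{outside }D,\qquad g=(1-\lambda)u+i(1+\lambda)u^*\quad\text{in }D .
\]
Both functions are holomorphic, since $g=(1-\lambda)(u+iu^*/k)$ if $k>0$ and $g$ is constant if $k=0$. They are continuous up to $\partial D$, by elliptic regularity on the open sides and by the expansion below at the vertices. The transmission conditions take the classical form
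\begin{equation}\label{conj}
f-\lambda\overline f=g\quad\text{on }\partial D .
\end{equation}
As $\Omega\setminus\overline D$ is connected, $f$ is not constant on any open set.

Let $\sigma$ be the reflection in the line containing a side. By \eqref{conj} and Morera's theorem, $g+\lambda\overline{f\circ\sigma}$ continues $f$ across the open side, and then $f-\lambda\overline{f\circ\sigma}$ continues $g$. Thus \emph{$f$ and $g$ extend holomorphically across every open side}.

\subsection{Expansion about a vertex}

Place a vertex at $0$ in such a way that $D$ coincides near $0$ with the sector $0<\arg z<\theta$. The following is well known, see \cite[Section 2]{BFI}, \cite[Proposition 2.1]{I2}, and \cite{I1} for $k=0$. It is obtained by expanding $u$ on circles in the eigenfunctions of $-(\gamma\varphi')'=\mu^2\gamma\varphi$, with Neumann conditions on the exterior arc if $k=0$, and collecting the terms with the same exponent.

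\begin{proposition}
There are $\eta>0$, exponents $0<\mu_1<\mu_2<\cdots\to\infty$ and complex numbers $c_j,b_j$ with $\sum_j(|c_j|+|b_j|)\eta^{\mu_j}<\infty$ such that, for $|z|\le\eta$,
\begin{equation}\label{exp}
\begin{aligned}
f(z)&=f(0)+\sum_jc_jz^{\mu_j}\qquad(\theta\le\arg z\le2\pi),\\
g(z)&=g(0)+\sum_jb_jz^{\mu_j}\qquad(0\le\arg z\le\theta).
\end{aligned}
\end{equation}
\end{proposition}

Comparing coefficients in \eqref{conj} along the two sides gives
$b_j=c_j-\lambda\overline{c_j}e^{-2i\theta\mu_j}$ and $b_j=c_je^{2\pi i\mu_j}-\lambda\overline{c_j}e^{-2\pi i\mu_j}$. Hence
\begin{equation}\label{coef}
c_j\bigl(1-e^{2\pi i\mu_j}\bigr)=\lambda\overline{c_j}\bigl(e^{-2i\theta\mu_j}-e^{-2\pi i\mu_j}\bigr).
\end{equation}

\subsection{Invisible vertices}

\begin{lemma}\label{inv}
For a vertex $x$ with interior angle $\theta$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] $x$ is invisible;
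\item[\rm(b)] some function holomorphic near $x$ agrees with $f$ on a segment which starts at $x$ and does not meet $D$ (it may lie on a side);
\item[\rm(c)] $c_j=0$ whenever $\mu_j$ is not an integer.
\end{itemize}
In this case $\theta=m\pi/a$ with coprime integers $m\ge1$, $a\ge2$, and the holomorphic continuation $f_x$ of $f$ to a neighbourhood of $x$ is invariant under the rotation by $2\pi/a$ about $x$.
\end{lemma}

\begin{proof}
Taking a harmonic conjugate shows that (a) implies (b). The uniqueness of an expansion in powers of $|z|$ along a segment shows that (b) implies (c), and \eqref{exp} shows that (c) implies (a). Assume (c). If $c_j\ne0$, then \eqref{coef} gives $\theta\mu_j\in\pi\mathbb Z$. There is at least one such $j$, so $\theta=m\pi/a$, and $a\geq 2$ because $\theta\ne\pi$. Every $\mu_j$ with $c_j\ne0$ is then a multiple of $a$.
\end{proof}

We call $a$ the \emph{order} of the invisible vertex $x$. A \emph{mirror} at $x$ is a line through $x$ whose angle with the sides at $x$ is a multiple of $\pi/a$. Both sides lie on mirrors. The product of the reflections in two mirrors is a rotation by a multiple of $2\pi/a$. Therefore
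\begin{equation}\label{mirror}
f_x\circ\sigma\ \text{ is the same function for all reflections $\sigma$ in mirrors at $x$}.
\end{equation}
For any such $\sigma$ put
\[
W_x=f_x-f_x\circ\sigma .
\]
\emph{The function $W_x$ is harmonic near $x$, vanishes on every mirror at $x$, and does not vanish on any open set.} The last property holds because otherwise $f_x$ would be both holomorphic and antiholomorphic.

The next lemma is the extension argument of \cite{FI}.

\begin{lemma}\label{disc}
If an invisible vertex $x$ is an extreme point of $\conv\overline D$, then $f_x$ extends holomorphically to $B(x,\dist(x,\partial\Omega))$.
\end{lemma}

\begin{proof}
This disc contains an open sector of the full radius, with vertex $x$ and opening greater than $\pi\ge2\pi/a$, which is disjoint from $\overline D$. Since $u$ is harmonic there, $f_x$ extends to the sector, and by invariance to its rotations by multiples of $2\pi/a$. These cover the punctured disc. The extensions agree on overlaps because they agree near $x$.
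\end{proof}

\section{Asymptotic behaviour of the indicator function}

\begin{proposition}
With $\partial D$ positively oriented, and with $f$ the potential attached to each component,
\begin{equation}\label{contour}
\overline{I_\omega(\tau,t)}=ie^{-\tau t}\int_{\partial D}f\,d\bigl(e^{\tau\overline\omega z}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Since $\omega^\perp=-i\omega$, the function $w=\overline v$ equals $e^{\tau\overline\omega z}$. Let $C$ consist of smooth curves closely surrounding the components of $D$, with normal $\nu$ pointing away from $D$. On $C$ we have $\partial_\nu u\,ds=du^*$ and $\partial_\nu w\,ds=-i\,dw$. Green's formula between $C$ and $\partial\Omega$ gives
\[
e^{\tau t}\,\overline{I_\omega(\tau,t)}=\int_C(w\,du^*+iu\,dw)=i\int_Cf\,dw .
\]
By Cauchy's theorem $C$ can be shrunk to $\partial D$.
\end{proof}

Let $\omega$ be regular. Translations and rotations do not change $|I_\omega(\tau,h_D(\omega))|$, so we may use the coordinates of Section 2.2 at $x_\omega=0$. Then $h_D(\omega)=0$, $\theta<\pi$, and $-\omega=e^{i\psi}$ with $|\psi|<\pi/2$ and $|\theta-\psi|<\pi/2$.

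\begin{proposition}\label{asym}
If $x_\omega$ is visible, let $j$ be the first index with $c_j\ne0$ and $\mu_j\notin\mathbb Z$. Then
\begin{equation}\label{lead}
\lim_{\tau\to\infty}\tau^{\mu_j}\,\overline{I_\omega(\tau,h_D(\omega))}
=i\,\Gamma(1+\mu_j)\,e^{i\psi\mu_j}\bigl(1-e^{2\pi i\mu_j}\bigr)c_j\ne0 .
\end{equation}
If $x_\omega$ is invisible, then $I_\omega(\tau,h_D(\omega))=O(e^{-\varepsilon\tau})$ for some $\varepsilon>0$, and both \eqref{F1} and \eqref{F2} are false.
\end{proposition}

\begin{proof}
In \eqref{contour} we may replace $f$ by $f-f(0)$. The part of $\partial D$ outside $B(0,\eta)$ gives an exponentially small contribution. Near $0$ the contour comes in along $\arg z=\theta$ and goes out along the positive real axis, where the branch of $z^{\mu}$ in \eqref{exp} is $e^{2\pi i\mu}|z|^{\mu}$. For $\varphi=0$ and for $\varphi=\theta$ we have, with $\arg z=\varphi$,
\[
\int_0^{\infty e^{i\varphi}}z^\mu\,d\bigl(e^{-\tau e^{-i\psi}z}\bigr)=-\Gamma(1+\mu)e^{i\psi\mu}\tau^{-\mu}.
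\]
The remainder after $n$ terms in \eqref{exp} is $O(|z|^{\mu_{n+1}})$. Hence
\[
\overline{I_\omega(\tau,0)}=i\sum_{l=1}^n\Gamma(1+\mu_l)e^{i\psi\mu_l}\bigl(1-e^{2\pi i\mu_l}\bigr)c_l\,\tau^{-\mu_l}+O(\tau^{-\mu_{n+1}}),
\]
which gives \eqref{lead}. If $x_\omega$ is invisible, we replace $f$ by $f_{x_\omega}$ near $0$ and cut the corner off the contour by a short chord. The new contour is a compact subset of $\{x\cdot\omega<0\}$, so the integral decays exponentially. Then $I_\omega(\tau,t)\to0$ for some $t<h_D(\omega)$, which is incompatible with each of \eqref{F1} and \eqref{F2}.
\end{proof}

\begin{remark}
Under \eqref{new} the conductivity can be computed as well. Once $D$ is known, \eqref{lead} gives $\mu_j$ and $c_j$ at a vertex. The left side of \eqref{coef} is not zero for this $j$, so \eqref{coef} gives $\lambda$, and $k=(1-\lambda)/(1+\lambda)$.
\end{remark}

\section{Proof of the key lemma}

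By Proposition \ref{asym} we have to show that $x_\omega$ is visible. Visibility is unaffected by similarities of the plane, including those which reverse the orientation.

\subsection{Convex polygons}

\begin{lemma}\label{convex}
Let $D$ be a convex polygon and $d=\dist(D,\partial\Omega)$. Every vertex $x$ with $\kappa(x)\ell(x)<d$ is visible.
\end{lemma}

\begin{proof}
The set $N=\{z\mid\dist(z,D)<d\}$ is convex and contained in $\Omega$. The function $f$ is holomorphic in $N\setminus\overline D$ and continuous in $N\setminus D$.

Suppose that the lemma is false. Among the invisible vertices with $\kappa(x)\ell(x)<d$ choose one, $x_0$, for which $\ell(x)$ is least. After a similarity we may assume that $x_0=0$, that the shorter side at $x_0$ is $e_1=[x_0,x_1]$ with $x_1=1$, and that $D$ lies in the upper half-plane. Then
\[
\kappa:=\kappa(x_0)<d .
\]
Let $e_0=[x_{-1},x_0]$ and $e_2=[x_1,x_2]$ be the adjacent sides. Let $\theta=m\pi/a$, in lowest terms, and $\theta'$ be the angles at $x_0$ and $x_1$. The side $e_0$ lies on the ray $\arg z=\theta$ and has length at least $1$. Put $Rz=e^{-2\pi i/a}z$.

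Let $L_j$ be the line containing $e_j$ and let $\sigma_j$ be the reflection in $L_j$. Let $V_j$ be the intersection of $\sigma_j(N)$ with the open half-plane that is bounded by $L_j$ and contains $D$. The set $V_j$ is open and convex, it contains a half-disc about each point of $e_j$, and $f\circ\sigma_j$ is antiholomorphic in $V_j$. We shall use the following observation.
\begin{itemize}
\item[$(*)$] \emph{If $f\circ\sigma_i=f\circ\sigma_j$ in $V_i\cap V_j$ and an end point $x$ of $e_j$ lies in $V_i$, then $x$ is invisible.}
\end{itemize}
Indeed, $f\circ\sigma_i\circ\sigma_j$ is then holomorphic near $x$ and equals $f$ in a half-disc about $x$, so Lemma \ref{inv} applies. By \eqref{mirror} at $x_0$ and the identity theorem,
\begin{equation}\label{s01}
f\circ\sigma_0=f\circ\sigma_1\quad\text{in }V_0\cap V_1 .
\end{equation}

\step{1}{the vertex $x_1$ is invisible}
Let $m=1$. Then $\theta\le\pi/2$, and $\sigma_0x_1$ is at distance $\sin\theta=\kappa$ from the point $e^{i\theta}\cos\theta$ of $e_0$. Hence $x_1\in V_0$, and $(*)$ applies.

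Let $m\ge2$. Then $a\ge3$, and $Rx_1$ lies in the open lower half-plane at distance $\kappa$ from $e_1$. Hence $f\circ R$ is holomorphic in a neighbourhood of $(0,1]$. For small $t>0$ we have $f(Rt)=f(t)$ by Lemma \ref{inv}. Both sides are real analytic on $(0,1)$, so
\begin{equation}\label{rot}
f(Rt)=f(t),\qquad0\le t\le1 .
\end{equation}
By Lemma \ref{inv} the vertex $x_1$ is invisible, with $f_{x_1}=f\circ R$.

We denote the order of $x_1$ by $a'$. Steps 2--4 give a contradiction for each possible pair of angles.

\step{2}{the case $m\ge2$, $(\theta,\theta')\ne(2\pi/3,\pi/2)$}
Here either $a\ge4$, or $a=3$ and $a'\ge3$. Let $T$ be the closed triangle below $e_1$ with base $e_1$ and with angles $\pi/a$ at $x_0$ and $\pi/a'$ at $x_1$. Its third vertex $p$ is at distance
\[
\bigl(\cot(\pi/a)+\cot(\pi/a')\bigr)^{-1}
\]
from $e_1$. If $a\ge4$, this is at most $\tan(\pi/a)\le\sin(2\pi/a)=\kappa$. If $a=3$ and $a'\ge3$, it is at most $\sqrt3/2<1=\kappa$. Thus $p\in N$.

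The reflection in the line through $0$ and $p$ is $\sigma z=R\overline z$, and $\sigma T$ has the vertices $0$, $p$, $Rx_1$. So $T\cup\sigma T$ lies in $N$ and, apart from $e_1$, in the open lower half-plane. The function $W=f-f\circ\sigma$ is therefore continuous on $T$ and harmonic in its interior. It vanishes on $[0,p]$, and on $e_1$ by \eqref{rot}. Near $x_1$ it equals $f_{x_1}(z)-f_{x_1}(\overline z)=W_{x_1}(z)$. Since $[x_1,p]$ lies on a mirror at $x_1$, the function $W$ vanishes on an initial part of this segment, and by analyticity on all of it. The maximum principle gives $W=0$ in $T$, so $W_{x_1}$ vanishes on an open set. This is impossible.

\step{3}{the case $m=1$, $(\theta,\theta')\ne(\pi/2,2\pi/3)$}
Since $x_1\in V_0$, it follows from \eqref{s01} and from \eqref{mirror} at $x_1$ that $f\circ\sigma_0=f\circ\sigma_1=f\circ\sigma_2$ in $D$ near $x_1$. Hence
\begin{equation}\label{s02}
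f\circ\sigma_0=f\circ\sigma_2\quad\text{in }V_0\cap V_2 .
\end{equation}
On the convex set $U=\overline D\cap\sigma_0(N)$, which contains $e_0$ and $e_1$, define
\[
W=g-f\circ\sigma_0+\lambda\,\overline{f\circ\sigma_0}.
\]
This function is continuous on $U$, harmonic in its interior, and zero on $e_0$ by \eqref{conj}. It is real analytic along every open segment in $U$ that is not contained in $L_0$, because such a segment meets neither $L_0$ nor a vertex.

Let $x\in\{x_{-1},x_0,x_1,x_2\}$ be invisible and lie in $U$. If $x\in e_0$, put $j=0$. Otherwise $x\in V_0$, and we choose $j\in\{1,2\}$ with $x\in e_j$. By \eqref{s01} and \eqref{s02}, we may replace $\sigma_0$ by $\sigma_j$ in the definition of $W$ near $x$. Also $g=f_x-\lambda\overline{f_x\circ\sigma_j}$ near $x$, since both sides are holomorphic and they agree on $e_j$. Thus $W=W_x$ in $\overline D$ near $x$. By analyticity,
\begin{equation}\label{M}
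W=0\ \text{ on the intersection of $U$ with every mirror at such a vertex $x$}.
\end{equation}
Moreover $W$ does not vanish on any open subset of $U$, as $W=W_{x_0}$ near $x_0$. To reach a contradiction it is now enough to find a polygon in $U$ on whose boundary $W=0$.

Suppose first that $\pi/a+2\pi/a'\le\pi$. Take the triangle above $e_1$ with base $e_1$ and with angles $\theta=\pi/a$ at $x_0$ and $\pi/a'$ at $x_1$. Its third angle is at least $\pi/a'$, so its side on $L_0$ has length at most $1$ and is part of $e_0$. The triangle thus lies in $U$, and $W=0$ on its boundary by \eqref{M}.

Otherwise $a'=2$ or $(a,a')=(2,3)$. In the present case this means that $\theta'=\pi/2$ or $(\theta,\theta')=(\pi/2,\pi/3)$. Consequently
\[
\beta:=\pi-\theta-\theta'\in[0,\pi/2).
\]
Let the point $y=1+te^{i(\pi-\theta')}$ move along $e_2$, starting from $t=0$. Its orthogonal projection on $L_0$ is $y'=(\cos\theta+t\cos\beta)e^{i\theta}$, and
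\[
|y-y'|=\sin\theta-t\sin\beta\le\kappa<d .
\]
Stop at the first $t$ for which $y=x_2$ or $y'=x_{-1}$. This $t$ is positive, and $y\in e_2$, $y'\in e_0$. Since $|\sigma_0y-y'|<d$, the polygon $\Pi=\conv\{x_0,x_1,y,y'\}$ lies in $U$. By \eqref{M}, $W$ vanishes on the three sides of $\Pi$ that lie on $L_0$, $L_1$ and $L_2$. If $y=y'$, we are done.

If $y\ne y'$, then $\Pi$ is a quadrilateral with angles $\pi/2+\beta$ at $y$ and $\pi/2$ at $y'$. We have $y\in V_0$. We also have $y'\in V_2$, because $y'\in\overline D\setminus L_2$ and $|\sigma_2y'-y|=|y'-y|<d$. One of $y$, $y'$ is a vertex $x$ of $D$, and by \eqref{s02} and $(*)$ this vertex is invisible. The side of $\Pi$ at $x$ other than $[y,y']$ lies on a mirror at $x$. Consecutive mirrors make an angle of at most $\pi/2$, whereas the angle of $\Pi$ at $x$ is at least $\pi/2$. So either $[y,y']$ lies on a mirror at $x$, or such a mirror cuts $\Pi$ into two convex polygons. In the first case $W=0$ on $\partial\Pi$. In the second case $W=0$ on the boundary of the piece which does not have $[y,y']$ as a side.

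\step{4}{the case $\{\theta,\theta'\}=\{\pi/2,2\pi/3\}$}
Now $\kappa=1$, so $d>1$. If $e_2$ were shorter than $1$, then $x_1$ would be an invisible vertex with $\kappa(x_1)\ell(x_1)\le\ell(x_1)<1<d$, against the choice of $x_0$. Thus both $e_0$ and $e_2$ have length at least $1$. Interchanging the two ends of $e_1$ if necessary, we may assume that
\[
\theta=2\pi/3,\qquad\theta'=\pi/2,\qquad 1+i\in\overline D,\qquad Rz=e^{-2\pi i/3}z .
\]
By Lemma \ref{disc}, $f_{x_0}$ and $f_{x_1}$ extend to $B(0,d)$ and $B(1,d)$, where they are invariant under $R$ and under $z\mapsto2-z$ respectively. They agree in the intersection of the discs, since both equal $f$ in its lower half.

The map $Qz=2-Rz$ is the rotation by $\pi/3$ about $p=1+i\sqrt3$. Consider three convex open sets, each with a holomorphic function:
\[
f_{x_1}\ \text{on }E_1=B(1,d),\qquad f\ \text{on }E_2=N\cap\{\Re z>1\},\qquad f\circ Q\ \text{on }E_3=Q^{-1}E_2 .
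\]
Put $c=1+i\sqrt3/2$. The four points
\begin{equation}\label{four}
p,\qquad c,\qquad Q(p/2)=\tfrac32+\tfrac{\sqrt3}2i,\qquad Qc=\tfrac74+\tfrac{3\sqrt3}4i
\end{equation}
are within distance $1$ of $1+i$, and hence lie in $N$. The last two lie in $E_2$.

The three functions agree wherever two of them are defined. For $E_1\cap E_2$ this is clear. The points $p/2=e^{i\pi/3}$ and $R(p/2)=e^{-i\pi/3}$ lie in $B(0,d)\cap B(1,d)$, so for $z$ near $p/2$
\[
f_{x_1}(z)=f_{x_0}(z)=f_{x_0}(Rz)=f_{x_1}(Rz)=f_{x_1}(Qz)=f(Qz).
\]
This gives agreement in $E_1\cap E_3$. The points just to the right of $c$ belong to all three sets, which gives agreement in $E_2\cap E_3$. We obtain a holomorphic function $\Phi$ on $E_1\cup E_2\cup E_3$.

Let $K=\conv\{0,2,p\}$. The part of $K$ with $\Im z\le\sqrt3/2$ lies in $E_1$. The rest is covered by the triangles $\conv\{p,c,Q(p/2)\}$ and $\conv\{p,c,p/2\}$. By \eqref{four} and convexity, the first lies in $E_2$ except for $[c,p]$, and the second lies in $E_3$ except for $p$. Thus $\Phi$ is holomorphic near $K\setminus\{p\}$, and $\Phi(z)\to f(p)$ as $z\to p$ in $K$.

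The function $W(z)=\Phi(z)-\Phi(2-\overline z)$ is therefore continuous on $K$ and harmonic inside. It vanishes on $[0,2]$ because $f_{x_1}(2-z)=f_{x_1}(z)$. If $z\in[0,p]$ and $z\ne p$, then $2-\overline z=Qz\in[2,p]\setminus\{p\}\subset E_2$, so $\Phi(z)=f(Qz)=\Phi(2-\overline z)$. Hence $W=0$ on $[0,p]$, and by symmetry on $[2,p]$. It follows that $W=0$ in $K$. But $W=W_{x_1}$ near $x_1$, and this contradiction finishes the proof.
\end{proof}

\subsection{General polygons}

\begin{lemma}\label{general}
If $\omega$ is regular and {\rm(B)} holds, then $x_\omega$ is visible.
\end{lemma}

\begin{proof}
Put $\rho=\dist(x_\omega,\partial\Omega)$ and suppose that $x_\omega$ is invisible.

\step{1}{propagation along $Y$}
Suppose that $p\in Y$ is invisible and that $f_p$ extends to $B(p,\rho)$. This disc contains $Y$ and the sides joining its consecutive points. Since $f$ is real analytic along an open side, the identity $f=f_p$ persists along the side from $p$ to a neighbour $q\in Y$. By Lemma \ref{inv}, $q$ is invisible and $f_q=f_p$ near $q$. Repeating the argument, we get the same conclusion for every $q\in Y$. By Lemma \ref{disc} this applies to $p=x_\omega$, so all points of $Y$ are invisible.

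\step{2}{choice of a centre}
If all points of $Y$ have order $2$, let $p=x_\omega$. Otherwise let $p\in Y$ have order $a\ge3$. We claim that $f_p$ extends to $B=B(p,\rho)$. Only $p\ne x_\omega$ needs proof. If $z\in B$ and the angle between $z-p$ and $x_\omega-p$ is at most $\pi/3$, then
\[
|z-x_\omega|\le\max\{|z-p|,|x_\omega-p|\}<\rho .
\]
So $B$ is covered by the images of $B(x_\omega,\rho)$ under the rotations about $p$ by multiples of $2\pi/a$. By Step 1 and invariance, $f_p$ extends to each of these discs. They all contain $p$, so the extensions agree on overlaps, and the claim follows.

Let $\Phi$ be the extension of $f_p$ to $B$, and let $a\ge2$ be the order of $p$. By Step 1, $\Phi=f_q$ near each $q\in Y$.

\step{3}{every other point of $Y$ has order $2$}
Suppose that $q\in Y\setminus\{p\}$ has order $a'\ge3$. Then $a\ge3$ too. Let $\sigma$ be the reflection in the line through $p$ and $q$, and take a closed triangle with base $[p,q]$ and with angles $\pi/a$ at $p$ and $\pi/a'$ at $q$. The base is a longest side, so the triangle lies in $B$. The function $\Phi-\Phi\circ\sigma$ is harmonic in $B$ and vanishes on the base. On the other two sides $\sigma$ acts as a rotation by $\pm2\pi/a$ about $p$ and by $\pm2\pi/a'$ about $q$ respectively. So the function vanishes on these sides near $p$ and $q$, and by analyticity along their whole length. The maximum principle gives $\Phi=\Phi\circ\sigma$. Then $\Phi$ is constant, which is false.

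\step{4}{conclusion}
At a vertex of order $2$ the sides are perpendicular, so by Step 3 the component is not a triangle. Hence $Y$ has four points, and $p$ is followed or preceded in $Y$ by two further vertices $q$ and $r$, both of order $2$. Choose coordinates with $p=0$, $q=\alpha$ and $r=\alpha+i\beta$, where $\alpha,\beta>0$.

The function $W(z)=\Phi(z)-\Phi(\overline z)$ is harmonic in $B$. It equals $W_p$ near $p$ and $W_q$ near $q$. The identity $\Phi(2\alpha-z)=\Phi(z)$ holds near $q$, and hence in the convex set $B\cap(2\alpha-B)$, which contains $\overline r$. Thus $W(z)=\Phi(z)-\Phi(2\alpha-\overline z)=W_r(z)$ near $r$. It follows that $W$ vanishes, within $B$, on all mirrors at $p$, $q$ and $r$. In particular it vanishes on the boundary of the polygon
\[
\{z\mid0<\Re z<\alpha,\ 0<\Im z<\beta,\ 0<\arg z<\pi/a\},
\]
whose closure lies in $B$ because $|r|<\rho$. So $W=0$ in $B$, which is impossible since $W=W_p$ near $p$.
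\end{proof}

Under (A) the vertex $x_\omega$ is visible by Lemma \ref{convex}, and under (B) by Lemma \ref{general}. The key lemma now follows from \eqref{lead}, and Theorem \ref{main} is proved.

\section{Proofs of Theorems \ref{sharp} and \ref{nonuni}}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $\theta=\pi/a$ and $S=\{0<\arg z<\theta\}$, and let $D$ have the vertices $x_0=0$, $1$ and $e^{i\theta}$. The domain $\Omega$ is convex, hence Lipschitz, and lies in $B(0,2)$. By Proposition \ref{asym} it suffices to construct a non-constant solution for which $0$ is invisible. We flatten the corner, solve the equation, and pull the solution back.

\step{1}{the flattened problem}
The map $w=z^a$ sends $S$ conformally onto the upper half-plane. The image $\widehat D$ of $D$ is a Lipschitz domain bounded by $[-1,1]$ and an analytic arc. Let $\widehat u$ be a weak solution in $B(0,3^a)$ for the conductivity $k$ in $\widehat D$ and $1$ elsewhere, with boundary values $\Re w$. It is not constant on any open set outside $\widehat D$. Define its potentials $\widehat f$ and $\widehat g$ as in Section 2.1. They have finite Dirichlet integrals, and they are smooth up to both open arcs of $\partial\widehat D$ and satisfy \eqref{conj} there.

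\step{2}{continuation to the unit disc}
Put $f(z)=\widehat f(z^a)$ and $g(z)=\widehat g(z^a)$ for $z\in S\cap B(0,3)$ outside and inside $D$ respectively. Let $\sigma$ be the reflection in the base $[1,e^{i\theta}]$. On the open base, \eqref{conj} and its complex conjugate give $g=(1-\lambda^2)f-\lambda\overline g$. Hence the formula
\[
g=(1-\lambda^2)f-\lambda\,\overline{g\circ\sigma}\quad\text{in }\sigma D
\]
continues $g$ holomorphically, with finite Dirichlet integral, to the rhombus $\{s+te^{i\theta}\mid0<s,t<1\}$. Since $\theta\le\pi/2$, the rhombus contains $S\cap B(0,1)$. Thus $\widehat g$ extends to the upper half of the unit disc. By \eqref{conj} on $(-1,1)$, the function
\[
H(w)=\begin{cases}\widehat f(w),&\Im w\le0,\\[2pt]
\widehat g(w)+\lambda\,\overline{\widehat f(\overline w)},&\Im w\ge0,\end{cases}
\]
is holomorphic in the unit disc. It has a finite Dirichlet integral.

\step{3}{the solution in $\Omega$}
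Let $\Sigma=\{-\theta<\arg z<2\theta\}$ and define
\[
u(z)=\begin{cases}\widehat u(z^a),&z\in\Omega\cap\Sigma,\\[2pt]
\Re H(z^a),&z\in(\Omega\cap B(0,1))\setminus\overline S.\end{cases}
\]
Where both lines apply we have $\Im z^a<0$, so they agree. If $z\notin\Sigma$, then $\dist(z,D)\ge|z|\sin\theta$. Hence $\Omega\setminus\Sigma\subset B(0,1)$, and the two open sets cover $\Omega\setminus\{0\}$.

The preimage of $\widehat D$ in $\Sigma$ is exactly $D$. By conformal invariance, $u$ has a finite Dirichlet integral and solves \eqref{eq} in $\Omega\setminus\{0\}$. A point has zero capacity, so $u\in H^1(\Omega)$ and $u$ solves \eqref{eq} in $\Omega$. It is non-constant. Outside $D$ and near $0$ it coincides with the harmonic function $\Re H(z^a)$, so the vertex $0$ is invisible.
\end{proof}

The last proof uses a static form of the interior transmission eigenvalue problem of scattering theory, with the conductivity as the eigenvalue.

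\begin{proof}[Proof of Theorem \ref{nonuni}]
Let $\gamma_1=1+(k_1-1)\chi_{D_1}$. For $\varphi\in H^{1/2}(\partial D_2)$ let $u_\varphi$ and $w_\varphi$ be the solutions in the square $D_2$, with boundary values $\varphi$, for the conductivities $\gamma_1$ and $1$. Let $\Lambda_1$ and $\Lambda_0$ be the corresponding Dirichlet-to-Neumann maps. Give $H^{1/2}(\partial D_2)/\mathbb R$ the inner product $\langle\Lambda_0\varphi,\psi\rangle$. The symmetric form
\[
\langle(\Lambda_1-\Lambda_0)\varphi,\psi\rangle=(k_1-1)\int_{D_1}\nabla u_\varphi\cdot\nabla w_\psi\,dx
\]
is compact, because $\psi\mapsto\nabla w_\psi|_{D_1}$ is compact into $L^2$. Dirichlet's principle gives $0<\langle\Lambda_1\varphi,\varphi\rangle<\langle\Lambda_0\varphi,\varphi\rangle$ for non-constant $\varphi$. By the spectral theorem there are a non-constant $\varphi$ and a number $k_2\in(0,1)$ with
\[
\Lambda_1\varphi=k_2\Lambda_0\varphi .
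\]
The functions $v_-=u_\varphi-w_\varphi$ and $v_+=u_\varphi-k_2w_\varphi$ are harmonic in $D_2\setminus\overline{D_1}$. On $\partial D_2$ the first has zero trace and the second has zero normal derivative. Extend $v_-$ by odd and $v_+$ by even reflections in the sides of the square to $(-3,3)^2$. The extensions are in $H^1$ and are harmonic away from $\overline{D_1}$ and its eight reflected copies. These copies do not meet $\Omega$. Hence
\[
u_1=\frac{v_+-k_2v_-}{1-k_2},
\]
which equals $u_\varphi$ in $D_2$, solves \eqref{eq} in $\Omega$ for $(D_1,k_1)$.

Put $u_2=w_\varphi$ in $D_2$ and $u_2=u_1$ in $\Omega\setminus D_2$. On $\partial D_2$ both traces equal $\varphi$, and $k_2\partial_\nu w_\varphi=\Lambda_1\varphi=\partial_\nu u_1$. So $u_2$ solves \eqref{eq} for $(D_2,k_2)$. Both solutions are non-constant because $\varphi$ is, and they coincide near $\partial\Omega$ because $\overline{D_2}\subset\Omega$.
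\end{proof}

\end{document}
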